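\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,parskip,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zz}{\mathbb{Z}_{\geq0}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\Ltwo}{\mathbb{L}^2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{\scshape A criterion for oriented bond-site percolation\\ in arbitrary columnar environments}
\author{Claude}
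\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study oriented bond-site percolation with probabilities that depend arbitrarily on the spatial position. Space may be any graph of bounded degree, and any locally finite graph if only bonds can be closed. We show that an explicit optimisation problem over finite subtrees determines the critical point up to a constant factor, and hence decides whether there is a phase transition. This turns a sufficient condition of Jahnel, L\"uchtrath and Vu into a characterisation that needs no assumption on moments, independence or dimension. As applications, we obtain an exact integral test for i.i.d.\ stretches on the half-line, valid for arbitrary connection functions, and the critical moment exponent $1/d$ on the stretched lattice $\Z^d$.

\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60K37, 82B43}
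\end{abstract}

\section{Setting, results and discussion}\label{sec:intro}
Jahnel, L\"uchtrath and Vu~\cite{JLV} proved that planar oriented percolation keeps a percolation phase when its columns are weakened by i.i.d.\ stretches with a finite $(1+\eps)$-th moment. Our aim is to determine exactly which environments admit such a phase. The answer is our main result, Theorem~\ref{thm:main}, which applies to deterministic environments, arbitrary connection functions and general spatial graphs. In Sections~\ref{subsec:admissible}--\ref{subsec:Zd}, we evaluate the criterion in the setting of~\cite{JLV} and beyond.

\subsection{Oriented percolation}\label{subsec:OPRE}
Let $G=(V,E)$ be a connected, locally finite graph with a distinguished vertex $o$. We speak of \emph{vertices} and \emph{edges} in $G$, and of \emph{sites} and \emph{bonds} in space-time.

\begin{definition}[OPRE on a graph]\label{def:OPRE}
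An \emph{environment} consists of stretches $(\xi_v)_{v\in V},(\nu_e)_{e\in E}\subset[0,\infty)$, and a \emph{connection function} is a map $\kappa\colon[0,\infty)\to(0,1]$. Independently of each other,
\begin{itemize}
\item each site $(t,v)\in\Zz\times V$ is open with probability $\kappa(\xi_v)$, and
\item each bond $(t,u)\to(t+1,v)$ with $uv\in E$ is open with probability $\kappa(\nu_{uv})$.
\end{itemize}
A directed path is open if all its sites and bonds are. The model \emph{percolates} if there is an infinite open path, an event of probability zero or one. Following~\cite{JLV}, we call the model OPRE, for oriented percolation in a random environment, even when the environment is deterministic.
\end{definition}

For $G=\Zz$, the sites $(t,x)$ with $t+x$ even form the oriented lattice $\Ltwo$ and the others form a time-shifted copy of it, so we recover the model of~\cite{JLV}. Our only standing assumption is that, for some $D\in\N$,
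\begin{equation}\label{eq:degree}
\text{every vertex $v$ with $\kappa(\xi_v)<1$ has degree at most $D$.}
\end{equation}
If all sites are open, this holds with $D=1$ on every graph.

\begin{definition}[Loss and gain]\label{def:Gamma}
For $e=uv\in E$, let $r_e=\kappa(\xi_u)\kappa(\nu_e)\kappa(\xi_v)$. A \emph{tree} is a finite subtree $T$ of $G$ that contains $o$. We write $|T|$ for its number of edges and $\overline T$ for the set of edges with at least one endpoint in $T$. For $\theta>0$, the \emph{loss} and the \emph{gain} of $T$ are
\[
\ell(T)=-\sum_{e\in T}\log r_e\qquad\text{and}\qquad g_\theta(T)=-\sum_{e\in\overline T}\log(1-r_e^\theta).
\]
Finally, we set
\[
M_\theta(R)=\sup\{g_\theta(T)\colon \ell(T)\leq R\}\qquad\text{and}\qquad
\Gamma(\theta)=\liminf_{R\to\infty}\frac{M_\theta(R)}{\theta R}\in[0,\infty].
\]
\end{definition}

Informally, $\ell(T)$ is the logarithmic cost of passing through all of $T$ in one attempt, and $g_1(T)$ is the logarithmic cost of blocking all of $T$ in one time step. Both $M_\theta$ and $\Gamma(\theta)$ are non-increasing in $\theta$, and $\Gamma(\theta)$ is the value that $\Gamma(1)$ takes when $\kappa$ is replaced by $\kappa^\theta$.

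\begin{thm}[Percolation criterion]\label{thm:main}
There is a constant $K\in(1,\infty)$, depending only on $D$, such that the following holds for every graph, environment and connection function satisfying~\eqref{eq:degree}.
\begin{enumerate}[(i)]
\item If $\Gamma(K)\geq1$, then the OPRE percolates. Moreover, there is almost surely an infinite open path that visits the vertex $o$ infinitely often.
\item If $\Gamma(1/K)\leq1$, then the OPRE does not percolate.
\end{enumerate}
\end{thm}

For the standard choice of connection functions, the two parts combine as follows.

\begin{cor}[The critical point up to constants]\label{cor:critical}
Fix an environment in which all vertices with $\xi_v>0$ have degree at most $D$. Let $\theta_c$ be the supremum of those $\theta>0$ for which the OPRE with connection function $\e^{-\theta s}$ percolates. Let $\theta_*=\sup\{\theta>0\colon\Gamma(\theta)\geq1\}$, where $\Gamma$ is computed for $\kappa(s)=\e^{-s}$ and $\sup\emptyset=0$. Then
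\[
\theta_*/K\leq\theta_c\leq K\theta_*.
\]
In particular, there is a percolation phase if and only if $\theta_*>0$, and a phase without percolation if and only if $\theta_*<\infty$.
\end{cor}

Some loss in the exponent is unavoidable. In the homogeneous bond model on $\Zz$, we have $\Gamma(1)\geq1$ exactly when the bond probability is at least $1/2$, which is strictly below the critical value, see~\cite{Durrett}.

Assumption~\eqref{eq:degree} cannot be dropped either. Attach $x$ leaves to each vertex $x\in\Zz$, let all bonds be open, and let sites be open with probability $1/4$. The tree $\{0,\dots,n\}$ has loss of order $n$ and gain of order $n^2$, so $\Gamma\equiv\infty$. However, a path at a site $(t,x)$ of the half-line next visits the half-line at one of at most three sites, and since $3/4<1$ there is no percolation.

\subsection{Related work and outlook}
Randomly stretched lattices go back to Jonasson, Mossel and Peres~\cite{JMP}. For the undirected square lattice stretched in one direction, Hil\'ario, S\'a, Sanchis and Teixeira~\cite{HSST} proved that there is a percolation phase if the stretches have a finite $(1+\eps)$-th moment, and that there is none if their mean is infinite. Guedes, Lima, S\'a and Sanchis~\cite{GLSS} weakened the sufficient condition to $\E[\nu\exp(c\sqrt{\log\nu});\,\nu\geq1]<\infty$ for some $c>8\sqrt{\log 96}$. The oriented bond-site result is~\cite[Thm.~1.2]{JLV}, and that paper asks whether first moments suffice. All three works use multiscale renormalisation and a decoupling inequality for the environment. Theorem~\ref{thm:main} involves no law of the environment, and the first-moment statement is a special case of it, see Corollary~\ref{cor:admissible}. For undirected percolation on general weighted graphs, a sufficient condition of isoperimetric type was found recently by Hartarsky, Severo and Teixeira~\cite{HST}.

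The closest relatives of our criterion concern the one-dimensional contact process in a random environment, see~\cite{BDS}. Liggett~\cite{Liggett92} adapted the method of Holley and Liggett~\cite{HL} to inhomogeneous rates. He proved survival under a condition on the mean of a certain ratio of rates and, for periodic environments, under a condition on the product of these ratios. Newman and Volchan~\cite{NV} showed that sufficiently many sites with very slow recovery force survival at every infection rate. On homogeneous trees of bounded degree, the supercritical process survives for a time exponential in the volume~\cite{MMVY}. The quantity $M_\theta$ is a version of the greedy lattice animal problem~\cite{CGGK}.

Our proof of Part~(i) rests on a product bound for the vertical crossing of an arbitrary inhomogeneous strip, Proposition~\ref{prop:strip}. This is a finite-volume, discrete-time relative of the product condition in~\cite{Liggett92}, and the Catalan recursion behind it is in the spirit of~\cite{HL,Liggett92}. We obtain the recursion from a correlation inequality conjectured by Konno~\cite{Konno} and proved by van den Berg, H\"aggstr\"om and Kahn~\cite{BHK}; closing the equations for empty intervals with such inequalities is Konno's idea. We then fold strips onto trees and join crossings by planarity, as in~\cite{HSST,JLV}. For Part~(ii), we enclose the cluster in a reversible tree-valued Markov chain. This extends the comparison of the rightmost particle with a birth-and-death chain, cf.~\cite{Liggett91}. Dynamics in which only leaves may die appear in~\cite{Puha}, and a similar domination is used in~\cite{BNNS}. We sum over trees with the classical percolation bound on the number of lattice animals~\cite{Kesten}.

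We have not tried to optimise $K$. Our proofs use that the probabilities are constant in time, and we do not treat the combination of spatial and temporal stretches that is also proposed in~\cite{JLV}.

\subsection{Admissible connection functions}\label{subsec:admissible}
We call a family $(\kappa_\lambda)_{\lambda\geq0}$ of connection functions \emph{admissible} if it satisfies the hypotheses of~\cite[Thm.~1.2]{JLV}. That is, each $\kappa_\lambda$ is non-increasing, and there is $\sigma>0$ such that, for all $s\in\N$, we have $\kappa_\lambda(s)\geq\e^{-\sigma s}$ for all $\lambda$ and $\kappa_\lambda(s)\to1$ as $\lambda\to\infty$. For infinite $G$, put
\[
w_{uv}=\xi_u+\nu_{uv}+\xi_v\qquad\text{and}\qquad W_n=\min\Big\{\sum_{e\in T}w_e\colon T\text{ is a tree with }|T|=n\Big\}.
\]

\begin{cor}[Linear growth of cheapest trees]\label{cor:admissible}
Let $G$ be infinite with all degrees at most $D$, and fix an environment.
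\begin{enumerate}[(i)]
\item Suppose that $\limsup_n W_n/n<C<\infty$ and that $(\kappa_\lambda)$ is admissible. Then the OPRE percolates for all $\lambda>\lambda_c$, where $\lambda_c<\infty$ depends only on $C$, $D$ and $(\kappa_\lambda)$.
\item Suppose that $\limsup_n W_n/n=\infty$ and $\inf_e w_e>0$, and that $\kappa(s)\leq\e^{-cs}$ for some $c>0$ and all $s$. Then the OPRE does not percolate.
\end{enumerate}
\end{cor}

On $G=\Zz$ with $o=0$, the hypothesis of~(i) amounts to
\[
\limsup_{n\to\infty}\frac1n\sum_{x<n}(\xi_x+\nu_{x,x+1})<\infty .
\]
Hence the conclusion of~\cite[Thm.~1.2]{JLV} holds for every environment with bounded averages, for instance for every stationary ergodic environment with finite first moments.

\subsection{Independent stretches on the half-line}\label{subsec:iid}
First moments are not the true boundary, because very reliable columns can compensate for stretches of infinite mean. For i.i.d.\ environments we can also dispense with admissibility. Let $G=\Zz$, and let $(\xi_x)$ and $(\nu_{x,x+1})$ be independent i.i.d.\ families. With $r=\kappa(\xi_0)\kappa(\nu_{0,1})\kappa(\xi_1)$, define
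\[
\ell=-\log r,\qquad g=-\log(1-r),\qquad h(x)=\frac{x}{\E[g\wedge x]},\qquad J(\kappa)=\E[h(\ell)],
\]
where $h(0)=1$.

\begin{proposition}[Integral test]\label{prop:iid}
The following statements hold for almost all environments.
\begin{enumerate}[(i)]
\item If $\E[\ell]=\infty$, then the OPRE percolates if and only if $J(\kappa)<\infty$.
\item Let $(\kappa_\lambda)$ be any family of connection functions that increases pointwise to $1$ as $\lambda\to\infty$. If $J(\kappa_\lambda)<\infty$ for some $\lambda$, then the OPRE percolates for all $\lambda$ above some deterministic $\lambda_c<\infty$. Otherwise, it percolates for no $\lambda$.
\end{enumerate}
\end{proposition}

For example, let $\kappa(s)=p^s$ and $\xi\equiv0$. Suppose that $\P(\nu_{0,1}>s)\asymp s^{-a}$ and $\P(\nu_{0,1}<\e^{-s})\asymp s^{-b}$ as $s\to\infty$, with $a,b\in(0,1)$. Then $h(x)\asymp x^b$ for large $x$. The model therefore percolates for every $p\in(0,1)$ if $b<a$, and for no such $p$ if $b\geq a$.

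\subsection{Stretched lattices in higher dimensions}\label{subsec:Zd}
Finally, let space be the randomly stretched lattice of~\cite{JMP}. That is, $G=\Z^d$, $o=0$ and $\xi\equiv0$, and the edge from $x$ to $x+e_i$ has stretch $\nu^{(i)}_{x_i}$, where the $\nu^{(i)}_j$, $1\leq i\leq d$, $j\in\Z$, are i.i.d.\ copies of a random variable $\nu\geq1$.

\begin{proposition}[Critical moment exponent]\label{prop:Zd}
If $\E[\nu^{1/d}]<\infty$ and $(\kappa_\lambda)$ is admissible, then the OPRE percolates for all large $\lambda$ and almost all environments. If $\E[\nu^{\alpha}]=\infty$ for some $\alpha\in(0,1/d)$ and $\kappa(s)\leq\e^{-cs}$ for some $c>0$, then for almost all environments it does not percolate.
\end{proposition}

For laws between these two cases, Corollary~\ref{cor:admissible} still applies, but for $d\geq2$ we have not expressed its condition in terms of the law of $\nu$.

\section{Proofs}
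We first derive the applications from Theorem~\ref{thm:main}. Section~\ref{subsec:strip} then provides the crossing estimate for strips, and the theorem itself is proved in Section~\ref{subsec:main-proof}.

\subsection{Applications of the criterion}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
For the connection function $\e^{-\theta s}$, the hypotheses of Theorem~\ref{thm:main} read $\Gamma(K\theta)\geq1$ and $\Gamma(\theta/K)\leq1$. The first holds if $K\theta<\theta_*$, and the second holds if $\theta/K>\theta_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:admissible}]
(i) We may assume $C\in\N$. Admissibility gives $\kappa_\lambda(s)\geq\e^{-\sigma(s+1)}$ for all real $s\geq0$. For large $n$, a tree attaining $W_n$ thus has loss at most $\sigma(C+3)n$, and at least $n/2$ of its edges satisfy $w_e\leq2C$. Hence
\[
\Gamma(K)\geq\frac{-\log\big(1-\kappa_\lambda(2C)^{3K}\big)}{2K\sigma(C+3)},
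\]
which tends to infinity with $\lambda$.

(ii) We have $r_e\leq\e^{-cw_e}$, so $\sup_e r_e<1$. Since $W_n$ is non-decreasing, a tree with loss at most $cW_n/2$ has fewer than $n$ edges, and so $|\overline T|\leq Dn$. Thus $M_\theta(cW_n/2)=O(n)$, and $\Gamma(\theta)=0$ for every $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
If $\P(r=1)>0$, then $h$ is bounded, and the model percolates along an edge with $r_e=1$. So assume $r<1$ almost surely. Write $r_n=r_{\{n-1,n\}}$, let $\ell_n,g_n$ be the corresponding copies of $\ell,g$, and let $L_n=\ell_1+\dots+\ell_n$ and $S_n=g_1+\dots+g_n$. Note that $\min(g_n,\ell_n)\leq1$. For $L_{n-1}\leq R<L_n$, the best tree is $\{0,\dots,n-1\}$, and therefore
\begin{equation}\label{eq:halfline}
\Gamma(\theta)=\liminf_{n\to\infty}\frac{-\sum_{i\leq n}\log(1-r_i^\theta)}{\theta L_n}.
\end{equation}
We also use that $h$ is non-decreasing and $h(x)/x$ is non-increasing. In particular, $h$ is subadditive and $h(Bx)\leq Bh(x)$ for $B\geq1$.

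(i) We have $|\log(1-r^\theta)-\log(1-r)|\leq|\log\theta|$ and $L_n/n\to\infty$. Thus~\eqref{eq:halfline} gives $\theta\Gamma(\theta)=\liminf_n S_n/L_n$. It suffices to show that this lower limit is infinite if $J<\infty$ and zero if $J=\infty$. Fix $B\geq1$.

Let $J<\infty$. Since $J\geq\E[\ell]/\E[g]$ whenever $\E[g]<\infty$, we have $\E[g]=\infty$. By Erickson's theorem~\cite{Erickson}, a random walk whose step $X$ satisfies $\E[X^+]=\infty$ tends to $+\infty$ almost surely provided that
\[
\E\big[X^-/m(X^-);\,X^->0\big]<\infty,\qquad\text{where }m(x)=\E[X^+\wedge x].
\]
Take $X=g-B\ell$. Then $X^+\geq g-B$, so $m(x)\geq\E[g\wedge x]/2$ for large $x$. As $x/m(x)$ is non-decreasing, it is bounded by a constant multiple of $h(x)$. Since $X^-\leq B\ell$, Erickson's condition follows from $J<\infty$. The variables $g_n-B\ell_n$ are i.i.d.\ along even $n$ and along odd $n$, so $S_n-BL_n\to\infty$. Hence $\liminf_n S_n/L_n\geq B$.

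Let $J=\infty$. The variables $Y_n=-\log(\kappa(\nu_{n-1,n})\kappa(\xi_n))$ are i.i.d., and $Y_n$ is independent of the $\sigma$-field $\mathcal F_{n-1}$ generated by the stretches within $\{0,\dots,n-1\}$. From $\ell_2\leq Y_1+Y_2$ we get $\E[h(Y_1/B);Y_1>0]=\infty$. With $U(x)=\#\{n\geq0\colon S_n<x\}$, consider
\[
\Sigma=\sum_{n\geq1}\P(Y_n>BS_{n-1}\mid\mathcal F_{n-1})=\int U(y/B)\,\P(Y_1\in\mathrm dy).
\]
For $x>0$, we have $\P(S_n\geq x)\leq\E[S_n\wedge x]/x\leq n/h(x)$. Taking $n=\lfloor\eps h(x)\rfloor$ gives $\P(U(x)\geq\eps h(x))\geq1-\eps$. If $\P(\Sigma\leq C)\geq2\eps$ held for some $C,\eps>0$, we would obtain
\[
C\geq\E[\Sigma;\,\Sigma\leq C]\geq\eps^2\,\E[h(Y_1/B);\,Y_1>0]=\infty .
\]
So $\Sigma=\infty$ almost surely. By the conditional Borel--Cantelli lemma, $\ell_n\geq Y_n>BS_{n-1}$ for infinitely many $n$. For large such $n$ we have $g_n\leq1$, and hence $\liminf_n S_n/L_n\leq1/B$.

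(ii) Since $h(x)\leq h(1)(1+x)$, the condition $J=\infty$ implies $\E[\ell]=\infty$. So if $J(\kappa_\lambda)=\infty$ for all $\lambda$, the claim follows from~(i) and monotonicity in $\lambda$. The same is true if $J(\kappa_\lambda)<\infty$ and $\E[\ell]=\infty$ for some $\lambda$. In the remaining case, $\E[\ell]<\infty$ for some $\lambda$, so $\E[\ell]\to0$ as $\lambda\to\infty$ by dominated convergence. Then~\eqref{eq:halfline} and the law of large numbers give $\Gamma(K)=\E[-\log(1-r^K)]/(K\E[\ell])\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Zd}]
Consider the box $\{0,\dots,L\}^d$ and let $N_i(s)=\#\{0\leq j<L\colon\nu^{(i)}_j>s\}$. Removing the edges of stretch larger than $s$ splits the box into $\prod_i(1+N_i(s))$ components. By Kruskal's algorithm, a minimal spanning tree has exactly $\prod_i(1+N_i(s))-1$ edges of stretch larger than $s$. By Minkowski's inequality in $L^d(\mathrm ds)$, its total stretch is
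\[
\int_0^\infty\Big(\prod_{i}(1+N_i(s))-1\Big)\mathrm ds\leq2^d\sum_i\int_0^\infty N_i(s)^d\,\mathrm ds\leq2^d\sum_i\Big(\sum_{0\leq j<L}\big(\nu^{(i)}_j\big)^{1/d}\Big)^d .
\]
If $\E[\nu^{1/d}]<\infty$, then the right side divided by $L^d$ has a finite deterministic limit. As $W_n$ is monotone, Corollary~\ref{cor:admissible}(i) applies.

If $\E[\nu^\alpha]=\infty$, choose $\alpha<\alpha'<\alpha''<1/d$. Then $\P(\nu>s)\geq s^{-\alpha'}$ along a sequence $s\to\infty$. With probability tending to one along this sequence, each of the $2d$ half-axes has a stretch larger than $s$ among its first $s^{\alpha''}$ edges. This therefore happens infinitely often almost surely. When it does, every tree with $n=\lceil(2s^{\alpha''}+1)^d\rceil$ edges contains a stretch larger than $s$. Since $s/n\to\infty$, Corollary~\ref{cor:admissible}(ii) applies.
\end{proof}

\subsection{Crossings of inhomogeneous strips}\label{subsec:strip}
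\subsubsection{Two comparison tools}
The first tool is the following case of~\cite[Thm.~4]{BHK}.

\begin{lemma}[Conditional association, \cite{BHK}]\label{lem:BHK}
Consider independent bond percolation with arbitrary parameters on a finite planar graph whose edges may be directed. Let $u_1,\dots,u_k,a_1,\dots,a_m,w,b_1,\dots,b_n$ be, in cyclic order, the vertices of a cycle (ignoring directions) that bounds a face, and let $U=\{u_1,\dots,u_k\}$. Conditionally on $\{U\to w\}$, the indicators of the events $\{U\to a_i\}$, $i\leq m$, and $\{U\not\to b_j\}$, $j\leq n$, are positively associated.
\end{lemma}

The second is a standard way of making overlapping events independent.

\begin{lemma}[Splitting]\label{lem:split}
Consider countably many elements that are open independently, and sets $F_j$ of at most five elements each. Suppose that each element that can be closed lies in $F_j$ for at most $m$ indices $j$. Let $E_j$ be the event that all of $F_j$ is open, and let $N=m^5$. Then the events $E_j$ stochastically dominate independent events of probabilities
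\[
1-(1-\P(E_j))^{1/N}\geq\P(E_j)/N.
\]
\end{lemma}

\begin{proof}
Ignore the elements that are always open. Represent the state of every other element as the maximum of $m$ i.i.d.\ Bernoulli variables, and assign different ones to the different sets containing it. Let $E_j'$ be the event that all variables assigned to $F_j$ equal one. These events are independent, and $E'_j\subset E_j$. Moreover, $E_j$ is a union of at most $N$ increasing events of probability $\P(E_j')$. The Harris inequality gives $1-\P(E_j)\geq(1-\P(E'_j))^N$.
\end{proof}

\subsubsection{Vertical crossings}
Fix $n\geq1$ and $p_1,\dots,p_n\in(0,1]$, and write $q_l=1-p_l$. The \emph{strip} consists of the sites $(t,x)\in\Z\times\{0,\dots,n\}$ with $t+x$ even and the bonds $(t,x)\to(t+1,x\pm1)$ between them. For each $t\in\Z$ and $1\leq l\leq n$, exactly one bond leaves time $t$ and joins the columns $l-1$ and $l$. We call it $b(t,l)$. Let all sites be open, and let the bonds $b(t,l)$ be open independently with probability $p_l$.

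\begin{proposition}[Probability of vertical crossings]\label{prop:strip}
For every even $H\geq2$,
\[
\P(\text{no open path in the strip leads from time $0$ to time $H$})\leq2H\prod_{l=1}^n\frac{4q_l}{p_l^4}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: A stationary process.} Declare each site of column $0$ a \emph{seed} independently with probability $\eps=1/H$. A site is \emph{wet} if it is a seed or is reached from a seed by an open path. A bond is \emph{active} if it is open and starts at a wet site. The law of this picture is invariant under time shifts by $2$. The probability $\rho_x>0$ that a site of column $x$ is wet satisfies
\begin{equation}\label{eq:rho}
\rho_{l}\geq p_l\rho_{l-1}\qquad\text{and}\qquad\rho_{l-1}\geq p_l\rho_l .
\end{equation}
For an interval $I\subset\{1,\dots,n\}$, let $Z_t(I)$ be the event that no bond $b(t,l)$ with $l\in I$ is active. Since $\P(Z_0(I))=\P(Z_2(I))$, the flux into this event equals the flux out of it:
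\begin{equation}\label{eq:flux}
\Phi(I):=\sum_{t=1}^2\P\big(Z_{t-1}(I)^c\cap Z_t(I)\big)=\sum_{t=1}^2\P\big(Z_{t-1}(I)\cap Z_t(I)^c\big).
\end{equation}

\emph{Step 2: Splitting an interval.} Let $I=[i,j]$ be non-empty and let $k\in[i-1,j]$ be a column. Partition $I$ into
\[
I_-=[i,k-1],\qquad I_0=\{k,k+1\}\cap I,\qquad I_+=[k+2,j],
\]
where $I_-$ and $I_+$ may be empty. Take $t\in\{1,2\}$ with $t+k$ even, and let $\cW$ be the event that $(t,k)$ is wet. We claim that
\begin{equation}\label{eq:neg}
\P\big(\cW\cap Z_t(I_-)\cap Z_t(I_+)\big)\leq\P\big(\cW\cap Z_t(I_-)\big)\,\P\big(Z_t(I_+)\mid\cW\big).
\end{equation}
We may assume that $I_-$ and $I_+$ are non-empty. Keep only the sites with times in $[-t_0,t]$. Represent each potential seed by a new vertex to the left of the strip, with an edge pointing to the site that is open with probability $\eps$. Let $U$ be the set of these new vertices. Delete the two bonds leaving $(t,k)$, and give every other bond $b(t,l)$ a new endpoint of its own. This endpoint is reached from $U$ precisely when the bond is active in the truncated strip. By adding edges of probability zero, we create a cycle bounding the outer face that runs through $U$, the endpoints with $l<k$, the site $(t,k)$ and the endpoints with $l>k+1$, in this order. In terms of the indicators in Lemma~\ref{lem:BHK}, the event $Z_t(I_-)$ is decreasing and $Z_t(I_+)$ is increasing. They are therefore negatively correlated given $\cW$, and letting $t_0\to\infty$ proves~\eqref{eq:neg}.

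If $Z_{t-1}(I)^c\cap Z_t(I)$ occurs, then some active bond $b(t-1,l)$ with $l\in I$ ends at a site $(t,k)$ with $k\in[i-1,j]$. This site is wet, so its outgoing bonds $b(t,l')$, $l'\in I_0$, are closed. The states of these bonds are independent of the event on the left of~\eqref{eq:neg}. The first expression in~\eqref{eq:flux} thus gives
\begin{equation}\label{eq:creation}
\Phi(I)\leq\sum_{k=i-1}^{j}\P\big(\cW\cap Z_t(I_-)\big)\,\P\big(Z_t(I_+)\mid\cW\big)\prod_{l\in I_0}q_l ,
\end{equation}
where $t$, $\cW$, $I_0$ and $I_\pm$ depend on $k$.

\emph{Step 3: The recursion.} Suppose that $I_+\neq\emptyset$ and that $\cW\cap Z_t(I_+)$ occurs. If the bonds $b(t,k+1)$ and $b(t+1,k+2)$ are open, which is an independent event, then $Z_{t+1}(I_+)$ fails. The same argument works on the left. By the second expression in~\eqref{eq:flux}, we get for non-empty $I_-$ and $I_+$, respectively,
\begin{equation}\label{eq:destruction}
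\P\big(\cW\cap Z_t(I_-)\big)\leq\frac{\Phi(I_-)}{p_{k-1}p_k}\qquad\text{and}\qquad
\P\big(\cW\cap Z_t(I_+)\big)\leq\frac{\Phi(I_+)}{p_{k+1}p_{k+2}}.
\end{equation}
Define $\Psi([i,j])=\Phi([i,j])/(\rho_{i-1}p_ip_j)$ and $\Psi(\emptyset)=1$. Then
\begin{equation}\label{eq:factors}
\P\big(\cW\cap Z_t(I_-)\big)\leq\Psi(I_-)\frac{\rho_{i-1}p_i}{p_{\min I_0}^{2}}
\qquad\text{and}\qquad
\P\big(Z_t(I_+)\mid\cW\big)\leq\Psi(I_+)\frac{p_j}{p_{\max I_0}^{2}}.
\end{equation}
Indeed, if $I_-\neq\emptyset$, then $\min I_0=k$ and the first bound follows from~\eqref{eq:destruction}. If $I_-=\emptyset$, then $k\in\{i-1,i\}$ and $\min I_0=i$, and the bound reads $\rho_k\leq\rho_{i-1}/p_i$, which holds by~\eqref{eq:rho}. If $I_+\neq\emptyset$, then $\max I_0=k+1$, and the second bound follows from~\eqref{eq:destruction} and $\rho_{k+1}/\rho_k\leq1/p_{k+1}$. If $I_+=\emptyset$, then $\max I_0=j$ and the bound is trivial.

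Inserting~\eqref{eq:factors} into~\eqref{eq:creation} yields
\[
\Psi(I)\leq\sum_{k=i-1}^j\Psi(I_-)\Psi(I_+)\prod_{l\in I_0}\frac{q_l}{p_l^4}.
\]
By induction on $|I|$, we obtain $\Psi(I)\leq c_{|I|}\prod_{l\in I}q_l/p_l^4$, where $c_0=1$ and $c_m=2c_{m-1}+\sum_{a+b=m-2}c_ac_b$. This is the recursion for the $(m+1)$-st Catalan number, so $c_m\leq4^m$.

\emph{Step 4: Conclusion.} Let $I=[1,n]$ and $\Pi=\prod_{l\in I}4q_l/p_l^4$. Step~3 gives $\Phi(I)\leq p_1\Pi$. If $(H,0)$ is a seed and $b(H,1)$ is open, then $Z_H(I)$ fails. Hence $\Phi(I)\geq\eps p_1\P(Z_{H-1}(I))$, and so $\P(Z_{H-1}(I))\leq H\Pi$. On the other hand, $Z_{H-1}(I)$ occurs if no open path leads from time $0$ to time $H$ and there is no seed at the times $0,2,\dots,H-2$. The latter event is independent of the former and has probability $(1-1/H)^{H/2}\geq1/2$. The claim follows.
\end{proof}

\subsection{Proof of the main result}\label{subsec:main-proof}
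Both hypotheses of Theorem~\ref{thm:main} become stronger as $K$ grows, so we may choose $K$ separately for the two parts.

\subsubsection{Existence of an infinite path}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We use the parameters
\[
N=(20D)^5,\qquad\beta=\frac1{10N},\qquad\delta=\frac{\beta}{2+12\log(2N)},\qquad K\geq\frac{4\e^{1/\delta}}{\delta}.
\]
For convenience, we extend the model to all times $t\in\Z$.

\emph{Step 1: Choice of trees.} For all large $k$, there is a tree $T_k$ with
\begin{equation}\label{eq:trees}
g_2(T_k)\geq2^k,\qquad\ell(T_k)\leq\delta2^k\qquad\text{and}\qquad|T_k|+1\leq3\delta2^k .
\end{equation}
Indeed, since $\Gamma(K)\geq1$ and $g_2\geq g_K$, there are trees with $\ell(T)\leq2^{k+1}/K$ and $g_2(T)\geq2^k$. Let $T_k$ be one with the fewest edges. If it has an edge, remove a leaf other than $o$. The remaining tree has $g_2<2^k$, so at most $\delta2^k$ of its edges satisfy $-\log(1-r_e^2)\geq1/\delta$. All its other edges have $-\log r_e\geq\e^{-1/\delta}/2$, so there are at most $2\e^{1/\delta}2^{k+1}/K\leq\delta2^k$ of them. This proves~\eqref{eq:trees} for large $k$.

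\emph{Step 2: Folding the half-line onto the trees.} For $v\in V$, let $\gamma_v=-\sum_{e\ni v}\log(1-r_e^2)$. Attach a new \emph{virtual} leaf $v'$ to each vertex $v$ of $T_k$ with $\gamma_v\geq1$. By~\eqref{eq:trees},
\begin{equation}\label{eq:virtual}
\sum_{v\in T_k\colon\gamma_v\geq1}\gamma_v\geq2^k-3\delta2^k\geq2^{k-1}.
\end{equation}
The depth-first tour of the enlarged tree starts and ends at $o$, traverses each edge twice and visits each virtual leaf once. Its length $n_k$ is even and satisfies $2\leq n_k\leq12\delta2^k$. Concatenate these tours, for all large $k$, into a walk $(\phi(x))_{x\in\Zz}$. The $k$-th tour occupies an interval $[x_k,x_{k+1}]$, where $x_k$ is even and $\phi(x_k)=o$.

We now call a bond $(t,x)\to(t+1,y)$ of $\Ltwo$ \emph{usable} according to the following rules.
\begin{itemize}
\item If neither $\phi(x)$ nor $\phi(y)$ is virtual, we require that the bond $(t,\phi(x))\to(t+1,\phi(y))$ of the OPRE and its two endpoints are open.
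\item If the bond has an endpoint $(s,z)$ with $\phi(z)=v'$ virtual, we require that the OPRE contains an open path $(s-1,v)\to(s,u)\to(s+1,v)$ for some neighbour $u$ of $v$.
\end{itemize}
An infinite path of usable bonds that starts in a column $x_k$ yields an infinite open path in the OPRE: apply $\phi$, and replace each visit to a virtual leaf by the corresponding vertex $u$.

\emph{Step 3: Comparison with independent strips.} Fix $k$ and consider the bonds of $\Ltwo$ in the strip over $[x_k,x_{k+1}]$. A bond of the first type is usable if one given set of three sites and bonds of the OPRE is open, and this has probability $r_e$ for the corresponding edge $e$. A bond of the second type is usable if one of several sets of five sites and bonds is open. There is one such set for each neighbour $u$, and it is open with probability at least $r_{uv}^2$.

A given bond $(t,u)\to(t+1,v)$ of the OPRE lies in at most ten of these sets, counted with multiplicity. At most two are of the first type, because the tour traverses $uv$ at most twice. Those of the second type belong to bonds at a site mapped to $(t+1,u')$ or to $(t,v')$. The strip has at most one site of each kind, and each site has four bonds. Furthermore, every set containing a site also contains a bond at that site. By~\eqref{eq:degree}, a site that can be closed thus lies in at most $20D$ sets.

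By Lemma~\ref{lem:split}, the usable bonds of the strip dominate the model of Proposition~\ref{prop:strip} with $n=n_k$ and
\[
p_l=\begin{cases}r_e/N&\text{if the $l$-th step of the tour traverses $e\in T_k$},\\[2pt]
1-\e^{-\gamma_v/N}\geq1/(2N)&\text{if it traverses the edge $vv'$}.\end{cases}
\]
Using~\eqref{eq:trees}, \eqref{eq:virtual} and the choice of $\delta$, we find
\begin{equation}\label{eq:products}
\prod_lp_l\geq\e^{-2\ell(T_k)}(2N)^{-n_k}\geq\e^{-\beta2^k},\qquad
\prod_lq_l\leq\e^{-2^k/N}=\e^{-10\beta2^k},\qquad 4^{n_k}\leq\e^{\beta2^k}.
\end{equation}

\emph{Step 4: Crossing events.} Let $H_k=2\lceil\exp(4\beta2^k)\rceil$. Let $\mathcal V_k$ be the event that a usable path in the strip over $[x_k,x_{k+1}]$ leads from time $0$ to time $2H_k$. Proposition~\ref{prop:strip} and~\eqref{eq:products} give
\[
\P(\mathcal V_k^c)\leq4H_k\e^{-5\beta2^k}.
\]
Let $\mathcal H_k$ be the event that a usable path leads from column $x_k$ to column $x_{k+2}$ within the time interval $[H_k,2H_k]$. A straight diagonal path between these columns has length $n_k+n_{k+1}<2^k$. By~\eqref{eq:products} and the Harris inequality, it is usable with probability at least $\e^{-3\beta2^k}$. The diagonals starting at the times $H_k+j2^k$, $0\leq j<\lfloor H_k2^{-k}\rfloor$, depend on disjoint time intervals of the OPRE. Hence
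\[
\P(\mathcal H_k^c)\leq\exp\big(-\lfloor H_k2^{-k}\rfloor\e^{-3\beta2^k}\big).
\]
Both bounds are summable, so almost surely $\mathcal V_k$ and $\mathcal H_k$ occur for all large $k$.

In $\Ltwo$, two paths cannot change their left-right order without sharing a site. The path of $\mathcal H_k$ therefore meets the path of $\mathcal V_k$ at some time $s_k$ and the path of $\mathcal V_{k+1}$ at some time $s_k'\geq s_k$, both in $[H_k,2H_k]$. For large $k$, we have $s'_k\leq2H_k\leq H_{k+1}\leq s_{k+1}$. Follow the path of $\mathcal H_k$ from $s_k$ to $s'_k$, then the path of $\mathcal V_{k+1}$ until $s_{k+1}$, and so on. This gives an infinite usable path that visits the column $x_k$ for every large $k$. The corresponding open path of the OPRE visits $o$ infinitely often.
\end{proof}

\subsubsection{Absence of infinite paths}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\theta=1/(4D)$ and $K\geq40D$. Since $M_\theta\leq M_{1/K}$, the hypothesis gives
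\begin{equation}\label{eq:liminf}
\liminf_{R\to\infty}M_\theta(R)/R\leq1/K\leq\theta/10 .
\end{equation}
In particular, $M_\theta(R)<\infty$ for all $R$, and $r_e<1$ for all $e$. It suffices to show that almost surely no infinite open path starts at $(0,o)$. Indeed, if one started at some $(t,v)$ with positive probability, then a time shift and the Harris inequality would give the same for $(0,o)$.

\emph{Step 1: Reduction to bonds.} Represent the state of each site that can be closed as the minimum of $2D$ i.i.d.\ Bernoulli variables, and assign different ones to its at most $2D$ bonds. Retain a bond if it is open and the variables assigned to it equal one. All bonds of an open path are retained. Bonds are retained independently, those over $e$ with probability at most $r_e^{1/(2D)}$. We may therefore assume that all sites are open and that the bonds over $e$ are open with probability $s_e=r_e^{2\theta}$. The quantities $r_e$, $\ell$ and $M_\theta$ keep their original meaning.

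Let $\hat G$ be the bipartite double cover of $G$. It has vertex set $V\times\{0,1\}$, and $(u,0)$ is adjacent to $(v,1)$ whenever $uv\in E$. Its edges inherit the values $r_e$ and $s_e$. We call the second coordinate the \emph{class} of a vertex and take $\hat o=(o,0)$ as the root. The set of vertices reached from $(0,o)$ at time $t$ is regarded as a subset $\eta_t$ of class $t\bmod2$.

\emph{Step 2: A weight on trees.} Fix $R>0$ and write $M=M_\theta(R)$. Let $\cS$ consist of the empty tree $\emptyset$ and all finite subtrees $T\ni\hat o$ of $\hat G$ with $\ell(T)\leq R$. The projection of such a tree to $G$ has a spanning tree of loss at most $R$, and each edge of $G$ has two lifts. Therefore
\begin{equation}\label{eq:gain-bound}
-\sum_{e\in\overline T}\log(1-r_e^\theta)\leq2M\qquad\text{for all }T\in\cS.
\end{equation}
Since $-\log(x(1-x))\geq1$ for $x\in(0,1)$, it follows that $|T|\leq2M+\theta R$. So $\cS$ is finite.

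Consider ordinary bond percolation on $\hat G$ with probabilities $r_e^\theta$. By~\eqref{eq:gain-bound}, the open cluster of $\hat o$ equals a given $T\in\cS\setminus\{\emptyset\}$ with probability at least $\e^{-\theta\ell(T)-2M}$. These events are disjoint, so
\begin{equation}\label{eq:entropy}
\sum_{T\in\cS\setminus\{\emptyset\}}\e^{-\theta\ell(T)}\leq\e^{2M}.
\end{equation}
Put $a_e=-\log(1-s_e)$ and $A_v=\sum_{e\ni v}a_e$. Define $\pi(\emptyset)=1$ and
\[
\pi(T)=\prod_{e\in T}a_e\prod_{v\in T\setminus\{\hat o\}}\e^{A_v}.
\]
We have $a_e\leq s_e\e^{a_e}$, and $\sum_{e\in\overline T}a_e\leq2M$ by~\eqref{eq:gain-bound}. Hence
\begin{equation}\label{eq:pi}
\pi(T)\leq\e^{6M-2\theta\ell(T)}.
\end{equation}

\emph{Step 3: The tree-valued chain.} An \emph{update} of $T\in\cS$ at a vertex $v$ is defined as follows. If $v$ has a child in $T$, nothing happens. Otherwise, let $T'$ be $T$ with $v$ removed if it is present. Choose the new tree, with probability proportional to $\pi$, among $T'$ and the trees in $\cS$ that arise from $T'$ by adding $v$ as a leaf. For $v=\hat o$, the options are $\emptyset$ and $\{\hat o\}$. This is a heat-bath move, so it preserves $\pi$.

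Let $B$ be the finite set of vertices that lie in or next to a tree of $\cS$. Update the vertices of $B$ in a fixed cyclic order: first those of class $1$, then those of class $0$, with $\hat o$ last. This defines a Markov chain on pairs $(T,v)\in\cS\times B$, where $v$ is the vertex to be updated next. The measure $(T,v)\mapsto\pi(T)$ is positive and invariant. Started from $z=(\emptyset,\hat o)$, the chain thus returns to $z$ almost surely, and
\begin{equation}\label{eq:visits}
\E[\text{number of visits to $(T,v)$ before the return to $z$}]\leq\pi(T).
\end{equation}

\emph{Step 4: The coupling.} With probability $1/2$, independently of the percolation, the first update produces the tree $\{\hat o\}=\eta_0$. Divide the subsequent updates into rounds $t=1,2,\dots$, where round $t$ treats the vertices of $B$ in class $t\bmod2$. When $v$ is updated in round $t$, we reveal the bonds that enter the site corresponding to $v$ at time $t$.

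Suppose that the current tree is $T$, that $v\neq\hat o$, and that $v$ has no child in $T$. Let $U$ be the set of neighbours $u\in T$ of $v$ such that $T'$ together with the edge $uv$ belongs to $\cS$. Put $x=\sum_{u\in U}a_{uv}\leq A_v$. Some revealed bond from $U$ is open with probability $1-\e^{-x}$. The updated tree contains $v$ with probability
\[
1-\frac1{1+x\e^{A_v}}\geq1-\frac{1}{1+x\e^x}\geq1-\e^{-x}.
\]
We can therefore couple so that the updated tree contains $v$ whenever a revealed bond from $U$ is open. If a revealed bond from $T\setminus U$ is open, we say that a \emph{failure} occurs. In all other situations, the update is independent of the bonds.

Assume that the first update produced $\{\hat o\}$. We claim that, until the first failure, the tree in round $t$ contains $\eta_{t-1}$ and all vertices of $\eta_t$ updated so far in this round. To see this, note that an update at $v$ removes no other vertex, and that $\eta_{t-1}$ lies in the class that is not being updated. If $v$ has a child, it stays in the tree. If $v=\hat o$ has no child, then $\eta_{t-1}=\emptyset$ and so $v\notin\eta_t$. In the remaining case, $v\in\eta_t$ requires an open bond from $\eta_{t-1}\subset T$, so either $v$ is in the updated tree or a failure occurs. Finally, $\eta_t\subset B$, so at the end of the round the tree contains $\eta_t$. This proves the claim by induction.

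If the chain returns to $z$ without a failure, the claim shows that $\eta_t=\emptyset$ for some $t$. Consequently,
\begin{equation}\label{eq:survival}
\tfrac12\P\big((0,o)\to\infty\big)\leq\E[\text{number of failures before the return to }z].
\end{equation}

\emph{Step 5: Counting failures.} A failure at $(T,v)$ requires an open bond over an edge $e=uv$ with $u\in T$ and $\ell(T)-\log r_e>R$. For such an edge,
\[
s_e=r_e^\theta\cdot r_e^\theta\leq-\log(1-r_e^\theta)\,\e^{-\theta(R-\ell(T))}.
\]
When we sum over $v$ and $u$, each edge of $\overline T$ is counted at most twice. By~\eqref{eq:gain-bound}, the failure probabilities at the states $(T,v)$, $v\in B$, thus add up to at most $4M\e^{-\theta(R-\ell(T))}$. No failure occurs at $T=\emptyset$. Combining this with~\eqref{eq:entropy}--\eqref{eq:survival}, we arrive at
\[
\P\big((0,o)\to\infty\big)\leq8M\sum_{T\in\cS\setminus\{\emptyset\}}\pi(T)\,\e^{-\theta(R-\ell(T))}\leq8M_\theta(R)\exp\big(8M_\theta(R)-\theta R\big).
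\]
By~\eqref{eq:liminf}, the right side tends to zero along a sequence $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{BHK} J.~van den Berg, O.~H\"aggstr\"om and J.~Kahn. Proof of a conjecture of N.~Konno for the 1D contact process. In: \emph{Dynamics \& Stochastics}, IMS Lecture Notes Monogr.\ Ser.\ 48 (2006), 16--23. arXiv:math/0608216.

\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen and A.~Sly. Survival and extinction of epidemics on random graphs with general degree. \emph{Ann.\ Probab.} 49 (2021), 244--286.

\bibitem{BDS} M.~Bramson, R.~Durrett and R.~H.~Schonmann. The contact process in a random environment. \emph{Ann.\ Probab.} 19 (1991), 960--983.

\bibitem{CGGK} J.~T.~Cox, A.~Gandolfi, P.~S.~Griffin and H.~Kesten. Greedy lattice animals I: Upper bounds. \emph{Ann.\ Appl.\ Probab.} 3 (1993), 1151--1169.

\bibitem{Durrett} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann.\ Probab.} 12 (1984), 999--1040.

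\bibitem{Erickson} K.~B.~Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans.\ Amer.\ Math.\ Soc.} 185 (1973), 371--381.

\bibitem{GLSS} I.~Guedes, P.~C.~Lima, M.~S\'a and R.~Sanchis. Phase transition on randomly horizontally stretched square lattice. arXiv:2508.11763 (2025).

\bibitem{HST} I.~Hartarsky, F.~Severo and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768 (2026).

\bibitem{HSST} M.~R.~Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira. Phase transition for percolation on a randomly stretched square lattice. \emph{Ann.\ Appl.\ Probab.} 33 (2023), 3145--3168.

\bibitem{HL} R.~Holley and T.~M.~Liggett. The survival of contact processes. \emph{Ann.\ Probab.} 6 (1978), 198--206.

\bibitem{JLV} B.~Jahnel, L.~L\"uchtrath and A.~D.~Vu. Oriented bond-site percolation in random environment and contact processes with periodic recovery. arXiv:2507.00329 (2025).

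\bibitem{JMP} J.~Jonasson, E.~Mossel and Y.~Peres. Percolation in a dependent random environment. \emph{Random Structures Algorithms} 16 (2000), 333--343.

\bibitem{Kesten} H.~Kesten. \emph{Percolation Theory for Mathematicians}. Birkh\"auser, 1982.

\bibitem{Konno} N.~Konno. \emph{Phase Transitions of Interacting Particle Systems}. World Scientific, 1994.

\bibitem{Liggett91} T.~M.~Liggett. Spatially inhomogeneous contact processes. In: \emph{Spatial Stochastic Processes}, Birkh\"auser, 1991, 105--140.

\bibitem{Liggett92} T.~M.~Liggett. The survival of one-dimensional contact processes in random environments. \emph{Ann.\ Probab.} 20 (1992), 696--723.

\bibitem{MMVY} T.~Mountford, J.-C.~Mourrat, D.~Valesin and Q.~Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process.\ Appl.} 126 (2016), 1974--2013.

\bibitem{NV} C.~M.~Newman and S.~B.~Volchan. Persistent survival of one-dimensional contact processes in random environments. \emph{Ann.\ Probab.} 24 (1996), 411--421.

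\bibitem{Puha} A.~L.~Puha. A reversible nearest particle system on the homogeneous tree. \emph{J.\ Theoret.\ Probab.} 12 (1999), 217--254.

\end{thebibliography}
\end{document}
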